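\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ohne}{\smallsetminus}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Zbar}{\overline{Z}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Lef}{\mathbf{A}}
\newcommand{\Lear}{[\BB_{Z,W},\|.\|]_{\Sbar}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}

\calclayout

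\newtheorem{maintheorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{void}[thm]{}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

\title[Archimedean heights and the standard conjectures]{Degeneration of the archimedean height pairing and the standard conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 14G40, 14C25, 14C30}

\begin{document}

\begin{abstract}
Z.~Chen conjectured that, in a one-parameter degeneration of smooth projective complex varieties, the logarithmic growth of the archimedean height pairing of two homologically trivial cycles is given by the intersection number of numerically admissible liftings. He proved this for two algebraically trivial cycles under Griffiths's conjecture on incidence equivalence. We prove it unconditionally when just one of the cycles is algebraically trivial or has codimension at most two. We then show that the full conjecture is equivalent to Grothendieck's standard conjectures over $\C$. More precisely, it holds in a given codimension if and only if homological and numerical equivalence agree in that codimension.
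\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about a conjecture of Chen \cite{Chen}, which predicts the growth of the archimedean height pairing near a singular fiber in terms of algebraic cycles on that fiber. We remove the conjectural hypothesis from Chen's main theorem, and we determine the exact strength of his conjecture for arbitrary homologically trivial cycles.

We first state the conjecture and the results, and then describe the two parts of the proof.

\subsection{The problem}

\begin{void}[Setup]\label{setup}
Let $\bar f\colon \Xbar\to\Sbar$ be a surjective morphism, with connected fibers of dimension $d$, from a smooth projective complex variety to a smooth projective curve with generic point $\eta$. Let $S\subset\Sbar$ be a dense open subset over which $\bar f$ is smooth, and put $X=\bar f^{-1}(S)$. We call $\Xbar/\Sbar$ a \textbf{degeneration}. It is \textbf{semistable} if all fibers are reduced divisors with simple normal crossings.

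Fix $p,q\geq1$ with $p+q=d+1$. We consider cycles $Z$ and $W$ on $X$ of codimensions $p$ and $q$ whose components are flat over $S$, whose supports are disjoint, and whose fibers $Z_t,W_t$ are homologically trivial.
\end{void}

The \textbf{archimedean height pairing} of the fibers over $t\in S(\C)$ is
\[
h_\infty(t)=\frac12\int_{Z_t}g,
\]
where $g$ is any real current of type $(q-1,q-1)$ on $X_t$ which is smooth outside $|W_t|$ and satisfies $dd^cg+\delta_{W_t}=0$; see \cite{GS,Hain}. With this normalization, the pairing of two divisors on a curve grows like $-\log|a-b|$ when a point $a$ of the first approaches a point $b$ of the second, both of multiplicity one.

\begin{thm}[Brosnan--Pearlstein {\cite[Theorem 24]{BP}}]\label{BP}
Let $s\in\Sbar$ and let $t$ be a local coordinate centered at $s$. There is $\mu_s\in\Q$ such that $h_\infty(t)+\mu_s\log|t|$ extends continuously to $t=0$.
\end{thm}

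The reference assumes unipotent monodromy. The general case follows by extracting a root of $t$.

\begin{void}[Geometric height pairing]\label{geometric height}
Let $\Zbar$ be the closure of $Z$ in $\Xbar$. A \textbf{lifting} of $Z$ is the sum of $\Zbar$ and a $\Q$-cycle of codimension $p$ supported in fibers of $\bar f$. A cycle or cycle class of codimension $p$ on $\Xbar$ is \textbf{admissible at $s$} if it has intersection number zero with every $p$-dimensional subvariety of $\bar f^{-1}(s)$. It is \textbf{admissible} if this holds for all $s$. This is Kahn's notion \cite[\S2]{Kahn}.

The refined intersection product of liftings $Z',W'$ of $Z,W$ is supported in finitely many fibers. We write $(Z'\cdot W')_s$ for the degree of its part over $s$. If $Z,W$ have liftings $Z^h,W^h$ which are admissible at $s$, their \textbf{local geometric height pairing} is
\[
\langle Z,W\rangle_s=(Z^h\cdot W^h)_s.
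\]
By admissibility, it does not depend on the choice of such liftings. For $s\in S$ every lifting is admissible at $s$, and $\langle Z,W\rangle_s=0=\mu_s$.
\end{void}

\begin{conj}[Chen {\cite[Conjectures 1.5 and 1.15]{Chen}}]\label{conjecture}
If $Z$ and $W$ have liftings which are admissible at $s$, then $\mu_s=\langle Z,W\rangle_s$.
\end{conj}

\begin{void}[The two line bundles]\label{line bundles}
Hain's biextension bundle $\BB_{Z,W}$ on $S$ has a nowhere vanishing section $1_{Z,W}$ with $-\log\|1_{Z,W}\|=h_\infty$. This section identifies the \textbf{Lear extension}, that is, the $\Q$-line bundle on $\Sbar$ to which the metric extends continuously, as
\[
\Lear=\O_{\Sbar}\Big(\sum_s\mu_s[s]\Big).
\]
When admissible liftings exist, the \textbf{height pairing bundle} of the classes $z,w$ of $Z,W$ is
\[
\E_{\langle z,w\rangle}=\O_{\Sbar}\Big(\sum_s\langle Z,W\rangle_s[s]\Big).
\]
Conjecture \ref{conjecture} for all $s$ thus says that $1_{Z,W}\mapsto1$ extends to an isomorphism $\Lear\cong\E_{\langle z,w\rangle}$.

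Chen states the conjecture for semistable degenerations and liftings admissible at every point, so our formulation is formally stronger. Since it is a statement at one point, it also covers projective degenerations over non-proper curves.
\end{void}

The main theorem of \cite{Chen} proves the conjecture when $Z$ and $W$ are both algebraically trivial, provided that Griffiths's conjecture on incidence equivalence holds in codimension~$p$. Our first result needs no conjecture and restricts only one of the cycles.

\begin{maintheorem}[Theorem \ref{positive}]\label{main positive}
Conjecture \ref{conjecture} holds if one of the cycles $Z,W$ is algebraically trivial, or if one of them has codimension at most $2$. In particular, it holds for all homologically trivial cycles when $d\leq4$.
\end{maintheorem}

Our main result describes what happens in every codimension.

\begin{maintheorem}[proved in \ref{proof of equivalence}]\label{main equivalence}
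For every integer $m\geq1$ the following are equivalent.
\begin{enumerate}
\item[(a)] Conjecture \ref{conjecture} holds whenever $\min(p,q)\leq m$.
\item[(b)] For every semistable degeneration with $d=2m-1$, and all $Z,W$ of codimension $m$ having admissible liftings, one has $\deg\Lear=\deg\E_{\langle z,w\rangle}$.
\item[(c)] Homological and numerical equivalence agree for cycles of codimension $m$ on all smooth projective complex varieties of dimension $2m-1$.
\item[(d)] Homological and numerical equivalence agree for cycles of codimension at most $m$, and for cycles of dimension at most $m-1$, on all smooth projective complex varieties.
\end{enumerate}
\end{maintheorem}

\begin{cor}\label{standard}
Conjecture \ref{conjecture} is equivalent to Grothendieck's standard conjectures for smooth projective complex varieties. For each $n$, it holds for all $d\leq n$ if and only if homological and numerical equivalence agree on all smooth projective complex varieties of dimension at most~$n$.
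\end{cor}

Chen's own formulation lies between (a) and (b), so the corollary applies to it as well. We do not decide the conjecture for $p,q\geq3$. By Theorem \ref{main equivalence}, replacing $2$ by $3$, or $4$ by $5$, in Theorem \ref{main positive} amounts to proving that homological and numerical equivalence agree for two-dimensional cycles on every smooth projective complex variety.

Note that the existence of admissible liftings is a hypothesis in Conjecture \ref{conjecture}, and that (b) asserts only an equality of two rational numbers. It is this equality which forces the existence of algebraic cycles.

\subsection{The cohomological formula}

For families of curves, the conjecture is a theorem of Holmes--de Jong \cite{HdJ}. For degenerating configurations of linear subspaces it was proved by Bakker--Sert\"oz \cite{BS}.

The closest general result is due to Nakayama. He identifies $\mu_s$, up to a sign convention, with Beilinson's local intersection index \cite[\S2]{Beilinson}, first under the Hodge conjecture \cite{Nak25} and then unconditionally \cite{Nak26}. The introduction of \cite{Nak25} also reports an analytic proof by Y.~Song. Beilinson's index is defined by cohomology, whereas $\langle Z,W\rangle_s$ is defined by a numerical condition on algebraic cycles. What remains of Conjecture \ref{conjecture} is therefore the comparison of these two numbers.

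We use the cohomological formula in the shape
\begin{equation}\label{intro formula}
\mu_s=(Z'\cdot W')_s+\delta_s(Z',W').
\end{equation}
Here $Z',W'$ are arbitrary liftings, and the \emph{defect} $\delta_s$ is an intersection number of cohomology classes supported on the fiber (Definition \ref{defect}). We claim no novelty for \eqref{intro formula}. We give a short direct proof in Section \ref{section limit}, so that no comparison of definitions or signs is needed. Theorem \ref{main positive} and the implication (d)$\Rightarrow$(a) follow quickly from it, using arguments of K\"unnemann \cite{Kunnemann} and Lieberman \cite{Lieberman}.

\subsection{Degenerations with non-zero defect}

The main new step is (b)$\Rightarrow$(d). Suppose that (d) fails. In Section \ref{section invariant} we find a fibration $\TT\to C$ over a curve, and an algebraic class $x$ on one smooth fiber, with two properties: $x$ is orthogonal to all algebraic classes on $\TT$, and the monodromy invariant part of $x$ has non-zero square. In Section \ref{section degeneration} we pull $\TT$ back to a pencil of curves covering $C$, and place $x$ and $-x$ over two base points of the pencil. The first property makes the resulting cycle admissible. The second produces a non-zero defect at each member of the pencil on which the two base points lie on different components.

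Section \ref{section invariant} draws on known techniques. Smoothing a cycle and then enclosing it in a hypersurface section is used by Thomas \cite{Thomas} in connection with the Hodge conjecture. Spreading cycles over a universal complete intersection is a method of Nori and Voisin; see \cite{Voisin}. That the standard conjectures control invariant algebraic classes was shown by Andr\'e \cite[\S5]{Andre}. We need a statement in the opposite direction.

\subsection{The sign of the height pairing}

One motivation for Conjecture \ref{conjecture} is Beilinson's Hodge index conjecture \cite[\S5]{Beilinson}, in which a cycle is paired with its image under a power of the Lefschetz operator. For such pairs, the inequality needed for positivity can still be proved in codimension three.

\begin{maintheorem}[Theorem \ref{inequality}]\label{main inequality}
Let $L$ be ample on $\Xbar$, let $p\leq\min(3,q)$, and suppose that $W_\eta=L^{q-p}Z_\eta$ in $\CH^q(X_\eta)_\Q$. If $Z$ has a lifting admissible at $s$, then so does $W$, and
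\[
(-1)^p\langle Z,W\rangle_s\geq(-1)^p\mu_s.
\]
\end{maintheorem}

It follows that the geometric height pairing is semidefinite, with the predicted sign, on primitive cycles of codimension at most three having admissible liftings (Corollary \ref{positivity}).

\subsection{Conventions}
\begin{itemize}
\item Varieties are irreducible and, unless another field is named, defined over $\C$.
\item $H^*(T)$ is singular cohomology with rational coefficients. Tate twists are omitted. For $T$ smooth and projective, $A^j(T)\subset H^{2j}(T)$ is the span of the classes of subvarieties of codimension $j$. Its elements are called \textbf{algebraic}.
\item We often use one symbol for a cycle and its class. A dot denotes the intersection or cup product, and classes of top degree are identified with rational numbers.
\item We put $d^c=(\partial-\bar\partial)/(4\pi\sqrt{-1})$, so that $dd^c\log|t|^2$ is the Dirac measure at $0$. A symbol $\delta$ indexed by a cycle is the current of integration over that cycle.
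\end{itemize}

\section{Algebraic classes and the Lefschetz operator}\label{section Lefschetz}

We recall the classical link between the Lefschetz operator and numerical equivalence. The references are \cite{Lieberman} and \cite[\S\S2--3]{Kleiman68}.

\begin{void}[Hodge theory]
Let $T$ be smooth projective of dimension $n$, let $L$ be ample, and let $2j\leq n$. The Lefschetz decomposition of $H^{2j}(T)$ is orthogonal for the form $(u,u')\mapsto u\cdot u'\cdot L^{n-2j}$. By the Hodge--Riemann relations, this form is a polarization up to sign on each summand. On primitive Hodge classes it is definite of sign $(-1)^j$. We also use that a surjection of polarizable rational Hodge structures is surjective on Hodge classes.
\end{void}

\begin{defn}
For $j\geq0$, let $\Lef(j)$ be the following statement: for every smooth projective variety $T$ of dimension $n\geq2j$ and every ample $L$ on $T$,
\[
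L^{n-2j}A^j(T)=A^{n-j}(T).
\]
\end{defn}

By the hard Lefschetz theorem, $\Lef(j)$ says that $y\in H^{2j}(T)$ is algebraic whenever $L^{n-2j}y$ is. The statement $\Lef(0)$ is trivial, and $\Lef(1)$ follows from the Lefschetz theorem on $(1,1)$-classes.

\begin{lem}[Lieberman, Kleiman]\label{A implies D}
Let $m\geq1$ and assume $\Lef(j)$ for all $j\leq m-1$. Then statement \textup{(d)} of Theorem \ref{main equivalence} holds. In particular, \textup{(d)} holds for $m=2$.
\end{lem}

\begin{proof}
Let $T$ have dimension $n$, and let $j\leq m$ with $2j\leq n$. If $j\geq1$, write a given $u\in A^j(T)$ as $u_0+Ly$ with $u_0$ primitive. Then $L^{n-2j+2}y=L^{n-2j+1}u$ is algebraic, so $y$ is algebraic by $\Lef(j-1)$. By induction, all Lefschetz components of $u$ are algebraic. The Hodge--Riemann relations now show that the pairing between $A^j(T)$ and $L^{n-2j}A^j(T)$ is perfect. Hence the two equivalences agree in codimension $j$. If $j\leq m-1$, then $L^{n-2j}A^j(T)=A^{n-j}(T)$, so they also agree in dimension $j$.

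If $2j>n$, a cycle of codimension (resp.\ dimension) $j$ has dimension (resp.\ codimension) $n-j<j$, and this case has just been treated.
\end{proof}

\section{The geometric height pairing and its defect}\label{section defect}

We work in Setup \ref{setup}. By the localization sequence, every class in $\CH^p(\Xbar)_\Q$ which restricts to the class of $Z_\eta$ is represented by a lifting of $Z$.

\begin{notn}
Fix $s\in\Sbar$ and put $Y=\bar f^{-1}(s)$. Let $\Yt$ be the disjoint union of projective resolutions of the irreducible components of $Y$, with its map $\iota\colon\Yt\to\Xbar$. Let $i\colon X_t\to\Xbar$ be the inclusion of a fiber over a point $t\in S\ohne\{s\}$. The subspace $\ker i^*\subset H^*(\Xbar)$ and its orthogonal complement $\im i_*$ do not depend on $t$.
\end{notn}

\begin{void}[Vertical classes]
Let $\V_s\subset H^*(\Xbar)$ be the image of the cohomology with support in $Y$. It is a graded ideal, and $\V_s$ is orthogonal to $\V_{s'}$ for $s'\neq s$. By duality, $\V_s^\perp$ is the kernel of restriction to $Y$. By \cite[Corollaire 8.2.8]{HodgeIII},
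\begin{equation}\label{Deligne}
\V_s=\im\iota_*,\qquad\text{and hence}\qquad\V_s^\perp=\ker\iota^*.
\end{equation}
We call a cycle on $\Xbar$ \textbf{cohomologically admissible at $s$} if its class lies in $\V_s^\perp$. Such a cycle is admissible at $s$.
\end{void}

\begin{lem}\label{exactness}
We have $\V_s+\V_s^\perp=\ker i^*$ and $\V_s\cap\V_s^\perp=\im i_*$.
\end{lem}

\begin{proof}
The second equality follows from the first by taking orthogonal complements. Choose a disc $\Delta$ around $s$ such that $\bar f^{-1}(\Delta)$ deformation retracts onto $Y$, and take $t\in\Delta^*=\Delta\ohne\{s\}$. Then it is clear that $i^*$ kills $\V_s$ and $\V_s^\perp$.

For the other inclusion it suffices to show that the sequence
\[
H^*_Y(\Xbar)\longrightarrow H^*(Y)\longrightarrow H^*(X_t)
\]
is exact. By the decomposition theorem \cite[Th\'eor\`eme 6.2.5]{BBD}, $R\bar f_*\Q$ is, over $\Delta$, a direct sum of shifts of two kinds of sheaves: direct images of local systems on $\Delta^*$, and sheaves supported at $s$. For a sheaf of the first kind, the stalk at $s$ injects into the stalk at $t$. A class in $H^*(Y)$ which vanishes on $X_t$ therefore lies in the summands of the second kind. So it comes from $H^*_Y(\Xbar)$.
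\end{proof}

\begin{defn}\label{defect}
Let $z\in H^{2p}(\Xbar)$ and $w\in H^{2q}(\Xbar)$ lie in $\ker i^*$. A \textbf{correction} of $z$ at $s$ is a class $v\in\V_s$ of degree $2p$ with $z+v\in\V_s^\perp$. Corrections exist by Lemma \ref{exactness}. If $v,v'$ are corrections of $z,w$, the \textbf{defect} of $z$ and $w$ at $s$ is
\[
\delta_s(z,w)=z\cdot v'=-v\cdot v'=v\cdot w.
\]
\end{defn}

The first and last expressions show that the defect does not depend on the corrections. In particular, it vanishes if $z$ or $w$ lies in $\V_s^\perp$.

\begin{rem}\label{Hodge correction}
If $z$ is a Hodge class, it has a correction $\iota_*\alpha$ with $\alpha\in H^{2p-2}(\Yt)$ a Hodge class. Indeed, by \eqref{Deligne} and Lemma \ref{exactness}, the map $H^{*-2}(\Yt)\oplus\ker\iota^*\to\ker i^*$ is in each degree a surjection of polarizable Hodge structures.
\end{rem}

We say that $Z$ is \textbf{algebraically trivial} if its geometric generic fiber is. This is the case if all closed fibers $Z_t$ are algebraically trivial. The next lemma uses the construction of \cite[Lemma 8.1]{Kunnemann} and \cite[\S5]{Kahn}.

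\begin{lem}\label{algebraically trivial}
An algebraically trivial cycle $Z$ has a lifting which is cohomologically admissible at every point of $\Sbar$.
\end{lem}

\begin{proof}
Put $K=\C(S)$. The curves and cycles which exhibit the algebraic triviality are defined over a finite extension $K'$ of $K$. Pushing forward from $X_{K'}$ to $X_\eta$, we see that the class of $Z_\eta$ is a $\Q$-linear combination of classes $\Gamma_*D$. Here $D$ is a divisor of degree zero on a smooth projective geometrically connected $K'$-curve $C$, and $\Gamma\subset C\times_KX_\eta$ is an integral closed subscheme of codimension $p$. It suffices to extend each $\Gamma_*D$ to a cohomologically admissible class.

Let $\CC$ be a smooth projective surface over $\Sbar$ with generic fiber $C$. It is fibered, with connected fibers, over the normalization of $\Sbar$ in $K'$. By Zariski's lemma \cite[Lemma III.8.2]{BHPV}, $D$ extends to a $\Q$-divisor $D^h$ of degree zero on every component of every fiber. Let $\mathcal G$ be a projective resolution of the closure of $\Gamma$ in $\CC\times_{\Sbar}\Xbar$, with projections $a$ to $\CC$ and $b$ to $\Xbar$. The class $b_*a^*D^h$ extends $\Gamma_*D$.

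Let $y\in\V_s$ have degree $2q$. Then $a_*b^*y\in H^2(\CC)$ is supported over $s$, so it is a linear combination of components of fibers. Hence $b_*a^*D^h\cdot y=D^h\cdot a_*b^*y=0$.
\end{proof}

\section{The limit of the archimedean height pairing}\label{section limit}

This section proves the cohomological formula for $\mu_s$; compare \cite[Theorem 4.1]{Nak26}.

\begin{thm}\label{formula}
For all liftings $Z',W'$ of $Z,W$ and every $s\in\Sbar$,
\[
\mu_s=(Z'\cdot W')_s+\delta_s(Z',W').
\]
\end{thm}

\begin{proof}
Adding to $Z'$ a cycle $A$ supported in $Y$ increases the first term by $A\cdot W'$. It replaces a correction $v$ by $v-A$, and so decreases the second term by the same amount. Cycles in other fibers affect neither term. The same holds for $W'$. We may therefore take $Z'=\Zbar$ and $W'=\Wbar$. Let $\lambda$ denote the right-hand side of the formula.

\emph{Step 1: Green currents.} By Remark \ref{Hodge correction}, $\Zbar$ and $\Wbar$ have corrections $v$ and $v'$ represented by currents $\iota_*\alpha$ and $\iota_*\beta$, where $\alpha,\beta$ are closed real forms on $\Yt$ of types $(p-1,p-1)$ and $(q-1,q-1)$. Choose a Green form of logarithmic type for $\Zbar$ \cite[Theorem 1.3.5]{GS}. By Hodge theory there is also a real current of type $(p-1,p-1)$ whose $dd^c$ differs from $-\iota_*\alpha$ by a smooth form, and by elliptic regularity it can be taken smooth outside $Y$. Let $g_Z$ be the sum of these two currents, and define $g_W$ in the same way. Then
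\[
dd^cg_Z+\delta_{\Zbar}+\iota_*\alpha=\omega_Z,\qquad dd^cg_W+\delta_{\Wbar}+\iota_*\beta=\omega_W,
\]
where $\omega_Z,\omega_W$ are smooth closed real forms of types $(p,p)$ and $(q,q)$, with classes in $\V_s^\perp$.

Let $\Delta$ be a small coordinate disc around $s$ with $\Delta^*\subset S$. Since $\bar f^{-1}(\Delta)$ deformation retracts onto $Y$, we can write $\omega_Z=d\theta_Z$ and $\omega_W=d\theta_W$ on it. Fix a K\"ahler metric on $\Xbar$. After shrinking $\Delta$, the forms $\theta_Z,\theta_W$ are bounded. The fibers have constant volume, so the $L^2$-norms of $\theta_Z|_{X_t}$ and $\theta_W|_{X_t}$ are bounded for $t\in\Delta^*$. We may also assume that resolutions of the components of $\Zbar$ are smooth over $\Delta^*$. By \cite[Theorem 2.1.4]{GS}, the currents $g_Z,g_W$ restrict on $X_t$ to Green currents for $Z_t,W_t$, with associated forms $\omega_Z|_{X_t},\omega_W|_{X_t}$.

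\emph{Step 2: a bounded term.} Let $t\in\Delta^*$, put $\omega=\omega_W|_{X_t}$, and let $\mathbb G$ be the Green operator of the Laplacian of $X_t$. As $\omega$ is exact, $d^*\mathbb G\omega$ is its primitive of least $L^2$-norm. By the K\"ahler identities, $d^*$ anticommutes with $d^c$, and $\omega=(4\pi)^2d^c(d^c)^*\mathbb G\omega$. Thus the real $(q-1,q-1)$-form
\[
u_t=-(4\pi)^2d^*(d^c)^*\mathbb G^2\omega
\]
satisfies $d^cu_t=d^*\mathbb G\omega$ and $dd^cu_t=\omega$. Since $\partial u_t$ and $\bar\partial u_t$ are orthogonal,
\[
\|du_t\|=4\pi\|d^cu_t\|\leq4\pi\|\theta_W|_{X_t}\|.
\]
Stokes' theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{bounded}
\Big|\int_{X_t}\omega_Z\wedge u_t\Big|=\Big|\int_{X_t}\theta_Z\wedge du_t\Big|\leq4\pi\|\theta_Z|_{X_t}\|\,\|\theta_W|_{X_t}\|=O(1).
\end{equation}
We can compute $h_\infty(t)$ with the current $g_W|_{X_t}-u_t$. The Green equation for $Z_t$, applied to $u_t$, gives
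\[
\int_{Z_t}u_t=\int_{X_t}\omega_Z\wedge u_t-\int_{X_t}g_Z\wedge\omega_W.
\]
Together with \eqref{bounded}, this yields
\begin{equation}\label{two terms}
2h_\infty(t)=F_1(t)+F_2(t)+O(1),\qquad F_1(t)=\int_{Z_t}g_W,\quad F_2(t)=\int_{X_t}g_Z\wedge\omega_W.
\end{equation}

\emph{Step 3: the function $F_1$.} This function is smooth on $\Delta^*$. Put $\Sigma=|\Wbar|\cup Y$. The current $\delta_{\Wbar}+\iota_*\beta=\omega_W-d(d^cg_W)$ is supported on $\Sigma$. Its class in $H^{2q}(\Xbar,\Xbar\ohne\Sigma;\R)$ is therefore represented by the relative de Rham cocycle $(\omega_W,d^cg_W|_{\Xbar\ohne\Sigma})$.

Let $\Zbar_r$ be the part of $\Zbar$ over $\{|t|\leq r\}$. It is a $2q$-chain whose boundary avoids $\Sigma$. We evaluate the above class on it, using the compatibility of refined intersections with cycle classes \cite[\S19.2]{Fulton}, and find
\[
\int_{\Zbar_r}\omega_W-\int_{\partial\Zbar_r}d^cg_W=(\Zbar\cdot\Wbar)_s+\Zbar\cdot v'=\lambda.
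\]
Integration along the fibers commutes with $d^c$, and the first integral tends to zero with $r$. Hence
\begin{equation}\label{flux one}
\lim_{r\to0}\int_{|t|=r}d^cF_1=-\lambda.
\end{equation}

\emph{Step 4: the function $F_2$.} Consider the distribution $\widetilde F_2=\bar f_*(g_Z\wedge\omega_W)$ on $\Delta$. Since $v\cdot[\omega_W]=0$, we have
\[
dd^c\widetilde F_2=\bar f_*(\omega_Z\wedge\omega_W)-\bar f_*(\delta_{\Zbar}\wedge\omega_W).
\]
The right-hand side is a finite signed measure, smooth on $\Delta^*$. It has no mass at $s$, because $Y$ has measure zero in $\Xbar$ and meets $\Zbar$ in a set of measure zero in $\Zbar$. So $\widetilde F_2$ is smooth on $\Delta^*$, and
\begin{equation}\label{flux two}
\lim_{r\to0}\int_{|t|=r}d^c\widetilde F_2=\lim_{r\to0}\int_{|t|\leq r}dd^c\widetilde F_2=0.
\end{equation}
By Fubini's theorem, $\widetilde F_2=F_2$ almost everywhere on $\Delta^*$. By \eqref{two terms}, the continuous function $2h_\infty-F_1-\widetilde F_2$ is therefore bounded on $\Delta^*$.

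\emph{Step 5: conclusion.} Let $M(r)$ be the mean of $F_1+\widetilde F_2$ on the circle $|t|=r$. The integral of $d^c(F_1+\widetilde F_2)$ over this circle is $rM'(r)/2$. By \eqref{flux one} and \eqref{flux two} we get $rM'(r)\to-2\lambda$, and hence $M(r)/\log r\to-2\lambda$. On the other hand, Theorem \ref{BP} gives $M(r)=-2\mu_s\log r+O(1)$. Thus $\mu_s=\lambda$.
\end{proof}

\section{Invariant parts of algebraic classes}\label{section invariant}

We now turn a failure of one of the statements $\Lef(j)$ into a fibration over a curve. Heights play no role in this section.

\begin{prop}\label{fibration}
Suppose that $\Lef(j)$ fails for some $j\leq k$. Then there exist
\begin{itemize}
\item a surjective morphism $g\colon\TT\to C$, with connected fibers of dimension $2k$, from a smooth projective variety to a smooth projective curve,
\item a dense open subset $C^\circ\subset C$ over which $g$ is smooth, and a point $c\in C^\circ$ with fiber $F$,
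\item classes $x\in A^k(F)$ and $\xi\in H^{2k}(\TT)$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item $x\cdot\gamma|_F=0$ for every $\gamma\in A^k(\TT)$.
\item $x-\xi|_F$ is orthogonal to every class in $H^{2k}(F)$ with finite orbit under $\pi_1(C^\circ,c)$.
\item $(\xi|_F)^2\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $h\in H^2(\P^2)$ be the class of a line. If $(\TT,x,\xi)$ has the required properties for $k$, then $(\TT\times\P^2,x\otimes h,\xi\otimes h)$ has them for $k+1$, by the projective bundle formula. We may thus assume that $k$ is the least integer for which $\Lef(k)$ fails. In particular $k\geq2$, and $\Lef(k-1)$ holds. Let $(T,L)$ be a counterexample to $\Lef(k)$. Put $n=\dim T$ and $r=n-2k$. Necessarily $r>0$.

\emph{Step 1: a special complete intersection.} Since $2k<n$, the group $\CH_k(T)_\Q$ is generated by smooth subvarieties \cite[Theorem 5.8]{Kleiman69}; see \cite{KV} for the integral statement. So there is a smooth subvariety $M\subset T$ of dimension $k$ with
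\begin{equation}\label{bad subvariety}
[M]\notin L^rA^k(T).
\end{equation}
Replace $L$ by a multiple such that $L$ is very ample and $\mathcal I_M\otimes L$ is globally generated. Let $F$ be the zero scheme of $r$ general sections of $\mathcal I_M\otimes L$. By Bertini's theorem, $F$ is smooth of dimension $2k$ outside $M$. Along $M$, the differentials of the equations are $r$ general sections from a space generating the bundle $N_{M/T}^\vee\otimes L$, which has rank $r+k$. They are linearly dependent only in codimension $k+1>\dim M$, that is, nowhere. Hence $F$ is smooth (compare \cite{AK}). It is connected by the Lefschetz hyperplane theorem. Write $\kappa\colon F\to T$ for the inclusion.

Let $B\subset H^0(T,L)^{\oplus r}$ be the open set of tuples whose zero scheme is smooth of dimension $2k$. Let $\FF\to B$ be the universal zero scheme, and let $b\in B$ be the tuple defining $F$. The variety $\FF$ is open in a vector bundle over $T$, namely the kernel of the evaluation map. By \cite[Propositions 1.8 and 1.9]{Fulton},
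\begin{equation}\label{surjective}
\CH^k(T)\longrightarrow\CH^k(\FF)\quad\text{is surjective.}
\end{equation}

\emph{Step 2: classes coming from a very general fiber.} The relative Hilbert scheme of $k$-dimensional subschemes of the fibers of $\FF/B$ has countably many irreducible components. Let $\HH_1,\HH_2,\dots$ be resolutions of them, projective over $B$. Choose a dense open $B_l\subset B$ over which $\HH_l$ is either empty, or smooth and surjective. Fix a point $b'\neq b$ in $\bigcap_lB_l$, and let $F'$ be its fiber.

\emph{Claim.} Let $G\subset H^{2k}(F)$ be the parallel transport of $A^k(F')$ along a path in $B$ from $b'$ to $b$. Then
\begin{equation}\label{claim}
G\subset A^k(F)\qquad\text{and}\qquad\kappa_*G\subset L^rA^k(T).
\end{equation}

To see this, let $R\subset F'$ be a subvariety of dimension $k$. It is a member of some $\HH_l$, and this $\HH_l$ is smooth and surjective over $B_l$. The classes of the members of $\HH_l$ form a flat section of the pullback to $\HH_l$ of the local system with fiber $H^{2k}(F)$.

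Let $U\subset B$ be a small ball around $b$, and let $\sigma$ be the flat section over $U$ obtained by transporting $[R]$ along the given path. Let $b''\in U\cap B_l$. As $\pi_1(B_l)\to\pi_1(B)$ is surjective, $\sigma(b'')$ is the transport of $[R]$ along a path in $B_l$. By Ehresmann's theorem, that path lifts to $\HH_l$. So $\sigma(b'')$ is the class of a member of $\HH_l$. The locus in $\HH_l|_U$ of members with class $\sigma$ is closed. Its image in $U$ is closed by properness and contains $U\cap B_l$, so it contains $b$. This proves the first inclusion.

Next, choose a closed subvariety of $\HH_l$ which is generically finite, of degree $e>0$, over $B$. The universal family over it pushes forward to a cycle of codimension $k$ on $\FF$. By \eqref{surjective}, the class of this cycle comes from some $\gamma\in\CH^k(T)$. Restrict it to a general fiber and push forward to $T$. All members of the connected family $\HH_l$ are homologous in $T$, so we obtain $L^r\gamma=e[R]$ in $H^*(T)$. Parallel transport does not change the image of a class in $H^*(T)$. This proves the second inclusion, and the Claim.

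\emph{Step 3: the fibration.} Let $\ell$ be the intersection of $B$ with the line through $b$ and $b'$. The classes in $H^{2k}(F)$ with finite orbit under $\pi_1(\ell,b)$ form a subspace $I$. The stabilizer of a basis of $I$ has finite index, so it defines a connected finite \'etale cover $(C^\circ,c)\to(\ell,b)$. For $\pi_1(C^\circ,c)$, the space $I$ is both the space of invariants and the space of classes with finite orbit.

Let $C$ be the smooth compactification of $C^\circ$, and let $g\colon\TT\to C$ be a smooth projective compactification of $\FF\times_BC^\circ\to C^\circ$. Choose $c'\in C^\circ$ over $b'$ and a path from $c'$ to $c$ in $C^\circ$. Define $G$ using the image of this path. The restrictions of a class on $\TT$ to the fibers form a flat section. Hence
\begin{equation}\label{restrictions}
A^k(T)|_F\subset G\qquad\text{and}\qquad A^k(\TT)|_F\subset G,
\end{equation}
the first inclusion holding for the same reason as the second.

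\emph{Step 4: the class $x$.} Let $u\in A^k(F)$. By the Lefschetz theorems, $u=u_0+(Ly)|_F$ with $u_0$ primitive and $y\in H^{2k-2}(T)$. Since $Lu_0=0$, the class $L^{r+2}y=L\kappa_*u$ is algebraic. As $r+2=n-2(k-1)$, the statement $\Lef(k-1)$ shows that $y$ is algebraic. By \eqref{restrictions},
\begin{equation}\label{primitive part}
u-u_0\in G\qquad\text{for all }u\in A^k(F).
\end{equation}
In particular, by \eqref{claim}, the primitive part of any element of $G$ lies in $G$. Let $G_0$ be the space of primitive classes in $G$. The intersection form is definite on $G_0$.

Apply \eqref{primitive part} to the class $u$ of $M$ in $F$, and define $x$ to be $u_0$ minus its orthogonal projection to $G_0$. Then $x$ is primitive and orthogonal to $G_0$, hence orthogonal to $G$. With \eqref{restrictions}, this gives (1). Moreover $x\in u+G$. So \eqref{claim} shows that $x$ is algebraic and that $\kappa_*x\in[M]+L^rA^k(T)$. By \eqref{bad subvariety}, we conclude that $\kappa_*x\neq0$.

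\emph{Step 5: the class $\xi$.} By the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{HodgeII}, $I$ is the image of $H^{2k}(\TT)\to H^{2k}(F)$. In particular it is a Hodge substructure. Monodromy commutes with $L$, so $I$ is the direct sum of its intersections with the Lefschetz summands. The intersection form is therefore non-degenerate on $I$, and the orthogonal projection $x_I$ of $x$ to $I$ is again a primitive Hodge class.

Since $\kappa_*x\neq0$, the class $x$ is not orthogonal to $H^{2k}(T)|_F$, which is contained in $I$. Thus $x_I\neq0$, and $x_I^2\neq0$ by the Hodge--Riemann relations. Any $\xi\in H^{2k}(\TT)$ with $\xi|_F=x_I$ satisfies (2) and (3).
\end{proof}

\section{Comparison of the two extensions}\label{section comparison}

We can now prove the theorems of the introduction. One construction is postponed to Section \ref{section degeneration}.

\subsection{Vanishing of the defect}

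\begin{thm}\label{positive}
Suppose that $Z$ and $W$ have liftings $Z^h,W^h$ admissible at $s$. Then $\mu_s=\langle Z,W\rangle_s$ in each of the following cases:
\begin{enumerate}
\item $Z$ or $W$ is algebraically trivial;
\item homological and numerical equivalence agree on $\Yt$ in codimension $p$, or in codimension~$q$;
\item $\min(p,q)\leq2$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{formula}, we must show that $\delta_s(Z^h,W^h)=0$ for some choice of the liftings. It suffices that one of them be cohomologically admissible at $s$. In case (1), Lemma \ref{algebraically trivial} provides such a lifting. In case (2), the cycles $\iota^*Z^h$ and $\iota^*W^h$ are numerically trivial by the projection formula. So one of them is homologically trivial, and we apply \eqref{Deligne}. Case (3) follows from case (2) and Lemma \ref{A implies D}.
\end{proof}

\begin{rem}
For two algebraically trivial cycles, admissible liftings exist by Lemma \ref{algebraically trivial}. We thus obtain the canonical isomorphism $\Lear\cong\E_{\langle z,w\rangle}$ of \cite[Theorem 1]{Chen} without Griffiths's conjecture.
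\end{rem}

\subsection{Equivalence with the standard conjectures}

The following proposition is proved in Section \ref{section degeneration}.

\begin{prop}\label{nonzero defect}
Suppose that $\Lef(j)$ fails for some $j\leq k$. Then there are a degeneration $\Xbar/\P^1$ with $d=2k+1$ and an admissible class $z\in\CH^{k+1}(\Xbar)_\Q$, homologically trivial on the smooth fibers, such that
\[
\sum_{s\in\P^1}\delta_s(z,z)\neq0.
\]
\end{prop}

\begin{void}[Proof of Theorem \ref{main equivalence}]\label{proof of equivalence}
The implications (a)$\Rightarrow$(b) and (d)$\Rightarrow$(c) are clear. The implications (d)$\Rightarrow$(a) and (c)$\Rightarrow$(b) follow from Theorem \ref{positive}(2). It remains to prove (b)$\Rightarrow$(d).

Suppose that (d) fails. By Lemma \ref{A implies D}, $\Lef(j)$ fails for some $j\leq m-1$. Take $\Xbar/\P^1$ and $z$ from Proposition \ref{nonzero defect} with $k=m-1$, and scale $z$ so that it is integral. By Chow's moving lemma, $z|_{X_\eta}$ has two representatives $Z_\eta,W_\eta$ which meet properly. They are disjoint because $2m>d$. Over a small enough $S$, their closures $Z,W$ are as in Setup \ref{setup}. The class $z$ is represented both by a lifting of $Z$ and by a lifting of $W$, and these liftings are admissible. Summing Theorem \ref{formula} over all $s$, we get
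\begin{equation}\label{degrees differ}
\deg\Lear-\deg\E_{\langle z,z\rangle}=\sum_s\mu_s-z\cdot z=\sum_s\delta_s(z,z)\neq0.
\end{equation}

We still have to make the degeneration semistable. By semistable reduction \cite[Chapter II]{KKMS}, there are a finite cover $\tau\colon\Sbar'\to\P^1$, a semistable degeneration $\Xbar'/\Sbar'$, and a morphism $\rho\colon\Xbar'\to\Xbar$ over $\tau$. After shrinking $S$, the part of $\Xbar'$ over $\tau^{-1}(S)$ is the base change of $X/S$. Pull $Z$ and $W$ back to this family. Their archimedean height pairing is $h_\infty\circ\tau$, so $\sum_s\mu_s$ is multiplied by $\deg\tau$. By the projection formula, $\rho^*z$ is admissible and $\rho^*z\cdot\rho^*z=(\deg\tau)\,z\cdot z$. The difference \eqref{degrees differ} is thus multiplied by $\deg\tau$ and remains non-zero. So (b) fails. \qed
\end{void}

\begin{proof}[Proof of Corollary \ref{standard}]
For the class of all smooth projective complex varieties, the standard conjectures are equivalent to the agreement of homological and numerical equivalence \cite{Kleiman68,Kleiman94}. So the first assertion is Theorem \ref{main equivalence} for all $m$.

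If the two equivalences agree in dimension at most $n$, the conjecture holds for $d\leq n$ by Theorem \ref{positive}(2). Conversely, choose $m$ with $2m-1\leq n\leq2m$. The conjecture for $d\leq n$ contains (b), so it implies (d). On a variety of dimension at most $2m$, every cycle has codimension at most $m$ or dimension at most $m-1$.
\end{proof}

\subsection{An inequality in codimension three}

In this subsection $L$ is an ample line bundle on $\Xbar$, and $p\leq q$.

\begin{lem}\label{Hodge index}
Let $u\in H^{2p}(\Xbar)$ be a Hodge class with $i^*u=0$ and $L^{q-p+1}u\in\im i_*$. Then $(-1)^pu^2\cdot L^{q-p}\geq0$, and equality implies $u\in\im i_*$.
\end{lem}

\begin{proof}
Write $L^{q-p+1}u=i_*y$ with $y\in H^{2q}(X_t)$ a Hodge class. By hard Lefschetz on $X_t$, we have $y=L^{q-p+1}y'$ for a Hodge class $y'\in H^{2p-2}(X_t)$. Then $u-i_*y'$ is a primitive Hodge class on $\Xbar$. Its square equals $u^2$, because $i^*u=0$ and $i^*i_*=0$. Now apply the Hodge--Riemann relations.
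\end{proof}

\begin{thm}\label{inequality}
Let $p\leq3$ and suppose that $W_\eta=L^{q-p}Z_\eta$ in $\CH^q(X_\eta)_\Q$. Let $Z^h$ be a lifting of $Z$ admissible at $s$. Then $W$ has a lifting admissible at $s$, and
\[
(-1)^p\big(\langle Z,W\rangle_s-\mu_s\big)\geq0.
\]
Equality holds if and only if $Z^h$ is cohomologically admissible at $s$.
\end{thm}

\begin{proof}
The class $L^{q-p}Z^h$ is admissible at $s$ and is represented by a lifting of $W$. Let $v$ be a correction of $Z^h$ at $s$ which is a Hodge class. Then $L^{q-p}v$ is a correction of $L^{q-p}Z^h$, and Theorem \ref{formula} gives
\[
\langle Z,W\rangle_s-\mu_s=v^2\cdot L^{q-p}.
\]
The cycle $\iota^*(L^{q-p+1}Z^h)$ on $\Yt$ is numerically trivial and has dimension $p-2\leq1$. It is homologically trivial by Lemma \ref{A implies D}. Therefore $L^{q-p+1}v$ lies in $\V_s\cap\V_s^\perp=\im i_*$, and Lemma \ref{Hodge index} gives the inequality. If equality holds, then $v\in\im i_*\subset\V_s^\perp$, so $Z^h\in\V_s^\perp$. The converse is clear.
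\end{proof}

\begin{cor}\label{positivity}
In Theorem \ref{inequality}, suppose that $Z^h$ is admissible at every point and that $L^{q-p+1}Z_\eta=0$ in $\CH^{q+1}(X_\eta)_\Q$. Then
\[
(-1)^p\deg\E_{\langle z,w\rangle}\geq(-1)^p\deg\Lear\geq0.
\]
\end{cor}

\begin{proof}
The first inequality is the sum of the local ones. The second is the known positivity on the Hodge-theoretic side (compare \cite{BP}), and it can be checked as follows.

Let $u$ be the sum of $[\Zbar]$ and of Hodge corrections at the points of $\Sbar\ohne S$. Then $u\in\V_s^\perp$ for every $s$. The class $[\Wbar]-L^{q-p}u$ lies in $\sum_s\V_s$, so Theorem \ref{formula} gives
\[
\sum_s\mu_s=u\cdot\Wbar=u^2\cdot L^{q-p}.
\]
By hypothesis, $L^{q-p+1}u$ is a finite sum $\sum_sy_s$ with $y_s\in\V_s$. This sum is orthogonal to $\V_s$, and so is each $y_{s'}$ with $s'\neq s$. Hence $y_s\in\V_s\cap\V_s^\perp=\im i_*$ for all $s$, and Lemma \ref{Hodge index} applies to $u$.
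\end{proof}

\section{A degeneration with non-zero defect}\label{section degeneration}

It remains to prove Proposition \ref{nonzero defect}. We fix $g\colon\TT\to C$ and $C^\circ,c,F,x,\xi$ as in Proposition \ref{fibration}, together with a $\Q$-cycle on $F$ representing $x$.

\begin{void}[A pencil of curves]\label{pencil}
On $C\times\P^1$ consider the points $P_1=(c,0)$ and $P_2=(c,\infty)$. Let $N$ be a reduced effective divisor on $C$, supported in $C^\circ\ohne\{c\}$, whose degree is so large that $N$ and $N-c$ are very ample. Put
\[
D_0=(C\times\{0,1,\infty\})+(N\times\P^1).
\]
The set $\{P_1,P_2\}$ is the transversal intersection of $\{c\}\times\P^1$ and $C\times\{0,\infty\}$. Hence $\mathcal I_{\{P_1,P_2\}}(D_0)$ is globally generated. Let $D_1$ be the divisor of a general section of this sheaf. Then $D_1$ is smooth, meets $D_0$ transversally at smooth points of $D_0$, and avoids the finite set
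\[
\{(c,1)\}\cup\big((C\ohne C^\circ)\times\{0,1,\infty\}\big).
\]

Let $\CC$ be the blow-up of $C\times\P^1$ at the points of $D_0\cap D_1$. The pencil spanned by $D_0$ and $D_1$ gives a morphism $\CC\to\P^1$. Its fibers $\CC_s$ are the members of the pencil, and they are connected because $D_0$ is ample. We arrange that $\CC_0=D_0$. Let $\phi\colon\CC\to C$ be the projection, and let $E_1,E_2$ be the exceptional curves over $P_1,P_2$. These are sections of $\CC\to\P^1$, and $\phi$ contracts them to $c$. We record three properties.
\begin{enumerate}
\item[(i)] The morphism $\phi$ is smooth over a neighbourhood of $C\ohne C^\circ$. Indeed, all base points of the pencil lie over $C^\circ$.
\item[(ii)] For $a=1,2$ and every $s$, the unique component of $\CC_s$ which meets $E_a$ dominates $C$. Otherwise this component would be $\{c\}\times\P^1$. But $D_0$ and $D_1$ cut out different divisors on that line, since only $D_0$ contains $(c,1)$. So no member of the pencil contains it.
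\item[(iii)] The sections $E_1$ and $E_2$ meet different components of $\CC_0$.
\end{enumerate}

By Zariski's lemma \cite[Lemma III.8.2]{BHPV}, the intersection form on $\Q$-divisors supported in $\CC_s$ is negative semidefinite, and its kernel is spanned by $\CC_s$. Since $(E_1-E_2)\cdot\CC_s=0$, there is a $\Q$-divisor $\Phi_s$ supported in $\CC_s$ such that
\begin{equation}\label{Phi}
(E_1-E_2+\Phi_s)\cdot\Gamma=0\qquad\text{for every component }\Gamma\text{ of }\CC_s.
\end{equation}
We take $\Phi_s=0$ when $\CC_s$ is irreducible. We always have $\Phi_s^2\leq0$. By (iii), $\Phi_0$ is not a multiple of $\CC_0$, so $\Phi_0^2<0$. Therefore
\begin{equation}\label{negative}
\sum_s\Phi_s^2<0.
\end{equation}
\end{void}

\begin{void}[The degeneration and the cycle]
Define $\Xbar$ by the cartesian square
\[
\begin{tikzcd}
\Xbar\ar{r}{\psi}\ar[swap]{d}{\pi} & \TT\ar{d}{g}\\
\CC\ar{r}{\phi} & C
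\end{tikzcd}
\]
and let $\bar f$ be the composite $\Xbar\to\CC\to\P^1$. Over $C^\circ$ the map $\pi$ is smooth. By (i), the map $\psi$ is smooth over a neighbourhood of $C\ohne C^\circ$. Moreover, $\pi$ is flat with connected fibers. So $\Xbar$ is a smooth projective variety, and $\bar f$ is a degeneration with $d=2k+1$.

For $a=1,2$ we have $\pi^{-1}(E_a)=E_a\times F$. Let $j_a\colon E_a\times F\to\Xbar$ be the inclusion, and put
\[
z_a=j_{a*}\pr_F^*x\in\CH^{k+1}(\Xbar)_\Q,\qquad z=z_1-z_2.
\]
\end{void}

The next lemma shows that the restriction of $z_a$ to a fiber of $\bar f$ depends only on the invariant part of $x$.

\begin{lem}\label{key}
For $a=1,2$ and every $s\in\P^1$, the class $\varepsilon_a=z_a-\pi^*E_a\cdot\psi^*\xi$ lies in $\V_s^\perp$.
\end{lem}

\begin{proof}
By the projection formula, $\varepsilon_a=j_{a*}\pr_F^*(x-\xi|_F)$. By \eqref{Deligne}, we must show that $\varepsilon_a$ pulls back to zero on a resolution of each component of $\pi^{-1}(\CC_s)$. Let $\Gamma$ be the component of $\CC_s$ which meets $E_a$. The components of $\pi^{-1}(\CC_s)$ lying over the other components of $\CC_s$ are disjoint from $E_a\times F$, so only $\pi^{-1}(\Gamma)$ matters.

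Let $\widetilde\Gamma$ be the normalization of $\Gamma$. By (ii), $\widetilde\Gamma\to C$ is finite and surjective. Let $\Gamma^\circ\subset\widetilde\Gamma$ be the inverse image of $C^\circ$. The scheme $\widetilde\Gamma\times_C\TT$ is integral, and it is smooth over $\Gamma^\circ$. Choose a projective resolution $Q$ of it which is an isomorphism over $\Gamma^\circ$. Then $Q$ is a resolution of $\pi^{-1}(\Gamma)$.

The section $E_a$ meets $\Gamma$ transversally at a single smooth point $P$, which we regard as a point of $\Gamma^\circ$ over $c$. So $Q\to\Xbar$ is transversal to $E_a\times F$, and the inverse image of $E_a\times F$ is the fiber $Q_P=F$. The pullback of $\varepsilon_a$ to $Q$ is therefore the Gysin image of $x-\xi|_F$. For $\theta\in H^{2k}(Q)$ we get
\[
\varepsilon_a|_Q\cdot\theta=(x-\xi|_F)\cdot\theta|_F.
\]
The class $\theta|_F$ is invariant under the image of $\pi_1(\Gamma^\circ,P)$ in $\pi_1(C^\circ,c)$, which has finite index. By Proposition \ref{fibration}(2), the right-hand side is zero. Poincar\'e duality on $Q$ gives $\varepsilon_a|_Q=0$.
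\end{proof}

\begin{lem}\label{admissible}
The classes $z_1$ and $z_2$ are admissible.
\end{lem}

\begin{proof}
Let $R\subset\bar f^{-1}(s)$ be a subvariety of dimension $k+1$, and let $\Gamma$ be a component of $\CC_s$ containing $\pi(R)$. By Lemma \ref{key},
\[
z_a\cdot R=\pi^*E_a\cdot\psi^*\xi\cdot R.
\]
This vanishes if $\Gamma$ does not meet $E_a$. Otherwise $E_a\cdot\Gamma=1$, and by (ii) the curve $\Gamma$ has some degree $e>0$ over $C$. The divisors $eE_a$ and $\phi^*c$ then have the same class in $H^2(\Gamma)$. Put $\gamma=\psi_*[R]\in A^k(\TT)$. Since $\pi^*\phi^*c=\psi^*F$, we find
\[
e\,(z_a\cdot R)=\psi^*F\cdot\psi^*\xi\cdot R=\xi|_F\cdot\gamma|_F=x\cdot\gamma|_F=0.
\]
The third equality is Proposition \ref{fibration}(2), applied to the invariant class $\gamma|_F$. The last is Proposition \ref{fibration}(1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonzero defect}]
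The class $z$ is admissible by Lemma \ref{admissible}. For $s\in\P^1$ put
\[
v_s=\pi^*\Phi_s\cdot\psi^*\xi\in\V_s.
\]
Then
\[
z+v_s=\varepsilon_1-\varepsilon_2+\pi^*(E_1-E_2+\Phi_s)\cdot\psi^*\xi.
\]
By \eqref{Phi}, the class of $E_1-E_2+\Phi_s$ vanishes in $H^2(\CC_s)$. Together with Lemma \ref{key}, this shows that $z+v_s\in\V_s^\perp$. For general $s$ we have $v_s=0$, so $z$ is homologically trivial on the smooth fibers. For every $s$, the class $v_s$ is a correction of $z$. Hence
\[
\delta_s(z,z)=-v_s\cdot v_s=-\Phi_s^2\,(\xi|_F)^2.
\]
The sum of these numbers is non-zero by \eqref{negative} and Proposition \ref{fibration}(3).
\end{proof}

\end{document}
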